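# Tight Space Bounds for ℓ₁-Heavy Hitters in All Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the number of bits needed to find ℓ₁-heavy hitters in an insertion stream, as a function of the accuracy, threshold, failure probability, universe size and stream length. Our algorithm does not know the stream length. Its space bound is never asymptotically worse than the known-length bound of Bhattacharyya, Dey and Woodruff, and is strictly better on small universes. The matching lower bound rests on a new theorem about maintaining many approximate counters. That theorem also closes their gap for the minimum-frequency problem.

## 1. Introduction

A stream has length $m$ and items in $[n]$, and $f(x)$ is the frequency of $x$. For $0<\varepsilon<\varphi\le1$, the **$(\varepsilon,\varphi)$-heavy hitters problem** asks for a list that

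- contains every $x$ with $f(x)\ge\varphi m$,
- contains no $x$ with $f(x)\le(\varphi-\varepsilon)m$, and
- gives the frequency of each listed item within $\pm\varepsilon m$.

The algorithm makes one pass and knows only an upper bound $M$ on $m$. On each fixed stream it must succeed with probability at least $1-\delta$. Space is worst-case and includes stored random bits. Logarithms are base 2.

### Previous results

Bhattacharyya, Dey and Woodruff [BDW, Theorem 2] achieve
$$O(\varepsilon^{-1}\log\varphi^{-1}+\varphi^{-1}\log n+\log\log m)\tag{1}$$
bits when **$m$ is known and $\delta$ is constant**. Their matching lower bound assumes a large universe.

For unknown $m$, they obtain $\varepsilon^{-1}\log\varepsilon^{-1}$ in place of the first term [BDW, Theorem 7], and remark that their technique does not seem to extend to (1). The later additive-error counters of Ben Basat et al. [BEMV] also handle unknown length, but still use $\Theta(\log\varepsilon^{-1})$ bits per table entry. To my knowledge, the bounds of [BDW] have not been improved.

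Three later results concern lower bounds for counting.

- Wang [W] proved that Misra–Gries [MG] is optimal among deterministic algorithms.
- Nelson and Yu [NY] determined the space needed for one randomized counter.
- Aden-Ali, Han, Nelson and Yu [AHNY] proved that $K$ counters, each failing with probability $\delta$, need $\Omega(K\log\log\delta^{-1})$ bits on long streams. Their proof requires relative error $O(1/\log\log\delta^{-1})$.

For heavy hitters we need a bound like the last one with constant relative error, and with constant *joint* failure probability.

### New results

Put
$$k=\min\{n,1/\varepsilon\},\qquad r=\min\{n,1/\varphi\},\qquad D=\min\{\varepsilon M,\ \log(r/\delta)\},$$
with $1/0=\infty$, and define
$$\mathcal B=\underbrace{r\log\frac{2n}{r}}_{\rm I}+\underbrace{k\log\min\Big\{\frac nk,\frac r\delta\Big\}}_{\rm II}+\underbrace{k\log\frac{2}{\varepsilon k}}_{\rm III}+\underbrace{k\log D}_{\rm IV}+\underbrace{\log\log M}_{\rm V}.$$

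**Theorem 1.** Let $n\ge2$, $0\le\delta\le1/3$ and $M\ge2/\varepsilon$.

(a) The heavy hitters problem can be solved in $O(\mathcal B)$ bits without knowing $m$.

(b) If $\varphi\le1/2$ and $\varepsilon$ is below an absolute constant, every algorithm needs $\Omega(\mathcal B)$ bits. Terms I–IV are necessary even if $m=M$ is known and the algorithm has a free clock and a free random tape.

For constant $\delta$ and $\varphi\le1/2$, the bound $\mathcal B$ is at most a constant times (1), with $M$ in place of $m$. So the known-length assumption can be dropped. The table gives some special cases, omitting the $\log\log M$ term.

| Regime | Previously | Theorem 1 |
|---|---|---|
| Unknown length, constant $\varphi,\delta$, $n\ge1/\varepsilon$ | $O(\varepsilon^{-1}\log\varepsilon^{-1}+\log n)$ | $\Theta(\varepsilon^{-1}+\log n)$ |
| $n=\Theta(1/\varepsilon)$, $\varphi=2\varepsilon$, constant $\delta$, long streams | $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-1}\log\varepsilon^{-1})$ | $\Theta(\varepsilon^{-1}\log\log\varepsilon^{-1})$ |
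| $n\ge1/(\varepsilon\varphi\delta)$ | $O(\varepsilon^{-1}\log\frac1{\varepsilon\delta}+\varphi^{-1}\log n)$ | $\Theta(\varepsilon^{-1}\log\frac1{\varphi\delta}+\varphi^{-1}\log(\varphi n))$ |

Regarding the last row, [BDW, Theorem 1] states a dependence of $\varepsilon^{-1}\log\log\delta^{-1}$. However, that algorithm stores $\varepsilon^{-1}$ hashed keys of more than $\log\delta^{-1}$ bits each, and the table shows this cost. Term II rules out the stated dependence for large $n$.

As in [BDW], the update time can be made $O(1)$ on sufficiently long streams (Section 2.3).

For the minimum-frequency problem, [BDW] prove $O(\varepsilon^{-1}\log\log\varepsilon^{-1})$ and $\Omega(\varepsilon^{-1})$, apart from the $\log\log m$ term. We show that their upper bound is tight.

**Theorem 2.** There is a constant $c>0$ such that the following holds for small $\varepsilon$, $n=\lfloor c/\varepsilon\rfloor$ and $m\ge\varepsilon^{-1}\log\varepsilon^{-1}$. Estimating the minimum frequency within $\pm\varepsilon m$ with probability $2/3$ requires $\Omega(\varepsilon^{-1}\log\log\varepsilon^{-1})$ bits. So does finding an item whose frequency is within $\varepsilon m$ of the minimum.

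Corollary 5 below also extends the $\Omega(K\log\log\delta^{-1})$ bound of [AHNY] to constant relative error.

### Ideas used from elsewhere

The algorithm builds on Space-Saving [MAE] and on the idea from [BDW] that larger counters should be sampled more finely. Halving a sampling rate on the fly and shortening keys by hashing both appear in [BEMV].

In the lower bound, labelling states by extreme counts follows [W]. Adding information over time scales follows [BGW, AHNY, BZ]. The fact that a bounded martingale moves little at most scales is used similarly in selective prediction [Dr, QV]. The first-error argument in Section 4.2 is inspired by [MWY].

## 2. The algorithm

### 2.1 A frequency table

**Lemma 3.** Let $0<\alpha\le1$ and $0\le\beta<1$, and put
$$\kappa=\lceil56/\alpha\rceil,\qquad \Lambda=\lceil\min\{\ln(3/\beta),\alpha M\}\rceil,\qquad \nu=\min\{N,\kappa\}.$$
There is a structure $\mathrm{Table}(N,\alpha,\beta)$ for streams over $[N]$ that stores at most $\nu$ keys and uses
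$$O\Big(\nu\Big[\log\frac{2N}\nu+\log\frac{2\kappa}\nu+\log(2\Lambda)\Big]+\log\log M\Big)$$
bits. For each fixed $x$, with probability at least $1-\beta$, it estimates $f(x)$ within $\pm\alpha m$, and it stores $x$ if $f(x)>2\alpha m$.

**Construction.** Keep a scale $j$, initially $0$, and write $u=2^j$ and $A=\Lambda u$. For $a\ge0$, cut the band
$$[(2^a-1)A,\ (2^{a+1}-1)A)$$
into cells of length $\max\{1,u/4^a\}$. The cell endpoints form the *grid*.

The table holds at most $\kappa$ keys, each with a value on the grid. Let $\mu$ be the least value if the table is full, and $0$ otherwise. The estimate $\hat f(x)$ is the value of $x$ if $x$ is stored, and $\mu$ otherwise.

When $x$ arrives:

1. If $x$ is not stored, store it with value $\mu$. If the table was full, $x$ replaces a key of value $\mu$.
2. Let $\Delta$ be the length of the cell starting at the value of $x$. With probability $1/\Delta$, add $\Delta$ to that value.
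3. If the values sum to at least $\kappa A$, increase $j$ by one and round all values down to the new grid.

Stop updating if $j$ would exceed $\log M$.

**Space.** An increment is at most $u\le A$, and step 3 doubles $A$. So after every update the values sum to less than $\kappa A$. In particular, $\mu<A$.

A value $v$ in band $a$ has rank at most
$$\Lambda\sum_{a'\le a}8^{a'}\le2\Lambda(1+v/A)^3$$
in the grid. Store the keys in sorted order. Encode the gaps between keys, and the ranks of the values, by self-delimiting codes. The gaps sum to at most $N$, and the ratios $v/A$ sum to at most $\kappa$. Concavity of the logarithm gives the stated bound, with $O(\log\log M)$ bits for $j$.

**Accuracy.** Let $F(x)$ be the total added in step 2 on arrivals of $x$. The steps affect $\hat f(x)$ as follows.

- Step 1 changes neither $\mu$ nor any estimate.
- Step 2 for another item increases $\hat f(x)$ by at most the increase in $\mu$, and never decreases it.
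- Step 3 lowers each estimate, and $\mu$, by at most the new $u$.

Let $\lambda=\sum_{i=1}^{j}2^i$ for the final scale $j$. The increases of $\mu$ total at most its final value plus $\lambda$. Hence, at the end of the stream,
$$F(x)-\lambda\le\hat f(x)\le F(x)+\mu+\lambda.\tag{2}$$

Let $J\ge0$ be least with $\kappa\Lambda2^J\ge4m$, and put $U=2^J$. Note that $J\le\log m$.

If $J=0$, every increment is exactly $1$ and step 3 never triggers. Then $F=f$, $\lambda=0$ and $\mu\le m/\kappa$, so the lemma holds with certainty. This covers the case $\Lambda\ge\alpha M$.

Now suppose $J\ge1$. Then $\Lambda\ge\ln(3/\beta)$ and $\Lambda U<8m/\kappa\le\alpha m/7$. Let $X_t$ be the increment at update $t$ if that update starts at scale at most $J$, and let $X_t=1$ otherwise. Given the past, $X_t$ has mean $1$ and lies in $[0,U]$. Thus $e^{X_t/U}$ has conditional mean at most $1+(e-1)/U$.

The scale can exceed $J$ only if $\sum_tX_t\ge\kappa\Lambda U$. By Markov's inequality, this has probability at most
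$$\exp((e-1)m/U-\kappa\Lambda)\le e^{-\Lambda}.\tag{3}$$

Summing over arrivals of $x$, put
$$Y=\sum(X_t-1),\qquad W=\sum X_t^2\,\mathbf 1[X_t>1].$$
Within one scale, $\hat f(x)$ never decreases, so it crosses each cell at most once. The squared lengths of the cells longer than $1$ sum to at most $\sum_a2^aA\cdot u/4^a=2\Lambda u^2$. Summing over scales gives $W\le\frac83\Lambda U^2$ in every execution.

Take $\theta=\pm1/(2U)$. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$,
$$\mathbb E[e^{\theta(X_t-1)-\theta^2X_t^2}\mid\text{past}]\le e^{-\theta}(1+\theta)\le1.$$
Apply this at the arrivals of $x$ where $X_t$ is random. The other arrivals contribute nothing to $Y$ or $W$. We get $\mathbb Ee^{\theta Y-\theta^2W}\le1$, and so
$$\Pr[|Y|\ge4\Lambda U]\le2e^{-2\Lambda+2\Lambda/3}\le2e^{-\Lambda}.\tag{4}$$

The events in (3) and (4) have total probability at most $\beta$. Outside them, $\mu<\Lambda U$, and (2) gives
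$$|\hat f(x)-f(x)|\le4\Lambda U+\Lambda U+2U\le\alpha m.$$
If $x$ is not stored, then $f(x)\le\mu+\alpha m\le2\alpha m$. ∎

### 2.2 Proof of Theorem 1(a)

Let $\beta=\delta/(340r)$ and $N=\min\{n,\lceil8/(\varepsilon\beta)\rceil\}$. If $N=n$, let $h$ be the identity. Otherwise draw $h:[n]\to[N]$ from a universal family, with collision probability at most $1/N$ and an $O(\log n)$-bit seed.

Run three tables with independent coins:

1. $\mathrm{Table}(n,\varphi/3,\beta)$ on the stream. Its final keys, at most $169r$ of them, are the *candidates*.
2. $\mathrm{Table}(N,\varepsilon/8,\beta)$ on the hashed stream. Let $\tilde f(x)$ be its estimate for $h(x)$.
3. $\mathrm{Table}(1,\varepsilon/8,\beta)$ with all items identified. It gives an estimate $\tilde m$ of $m$.

Report each candidate with $\tilde f(x)>(\varphi-\varepsilon/2)\tilde m$, together with $\tilde f(x)$.

**Correctness.** At most $r$ items have frequency at least $\varphi m$. Each is a candidate except with probability $\beta$.

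The candidates are independent of $h$ and of the second table. For a fixed candidate, Markov's inequality shows that the other items colliding with it have total frequency at most $\varepsilon m/8$, except with probability $\beta$.

So, except with probability $(r+2\cdot169r+1)\beta\le\delta$, all heavy items are candidates, all candidates are estimated within $\varepsilon m/4$, and $|\tilde m-m|\le\varepsilon m/8$. The output is then correct.

**Space.** The function $x\log(4/(\varepsilon x))$ increases on $(0,1/\varepsilon]$, and $1\le r\le k$. Hence both $\log(1/\varepsilon)$ and $r\log(2/(\varepsilon r))$ are $O(\mathrm{III})$.

The first table has $\nu=\Theta(r)$, $\kappa=\Theta(1/\varphi)$ and $\Lambda=O(D\varphi/\varepsilon)$. It uses
$$O\Big(r\log\frac{2n}r+r\log\frac2{\varepsilon r}+r\log D+\log\log M\Big)=O(\mathcal B)$$
bits. The second has $\nu=\Theta(k)$, $N/k=O(\min\{n/k,r/\delta\})$ and $\Lambda=O(D)$, so it also uses $O(\mathcal B)$ bits. The third uses $O(\log(D/\varepsilon)+\log\log M)$ bits. The seed is covered by term I. ∎

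If no bound $M$ is available, take $\delta>0$, set $\Lambda=\lceil\ln(3/\beta)\rceil$ and never stop updating. By (3), the space bound holds with probability $1-\delta$, with $D=\log(r/\delta)$ and with $\log\log m$ as term V.

### 2.3 Running time

All table values are $O(\log(\kappa\Lambda))$-bit multiples of a common power of two. A coin of bias $1/\Delta$ needs only a counter up to $j$. An update can therefore be done by scanning the encodings, in $O(\mathcal B)$ workspace and time $t=\mathrm{poly}(\mathcal B,\log M)$. Take $t$ to be a power of two.

To obtain $O(1)$ worst-case time on a word RAM, spread the work as in [BDW]. Sample one uniformly random position from each block of $t$ items, and process it during the next block. Use parameters $(\varepsilon/4,\varphi-\varepsilon/4,\delta/2)$ and multiply the estimates by $t$.

Suppose $m\ge Ct\varepsilon^{-2}\log(n/\delta)$ for a large constant $C$. Let the processed sample have length $m'$ and frequencies $f'$. Then $m-2t\le tm'\le m$. By Hoeffding's inequality, with probability $1-\delta/2$ we have $|tf'(x)-f(x)|\le\varepsilon m/8$ for all $x$.

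In that case heavy items have $f'(x)\ge(\varphi-\varepsilon/4)m'$, and forbidden items have $f'(x)\le(\varphi-\varepsilon/2)m'$. So a correct output for the sample is correct for the stream. The space remains $O(\mathcal B)$, and $m$ need not be known.

## 3. A lower bound for certifying many sums

Fix $\gamma=1/20000$. Let $L$ be a sufficiently large integer, $T=2^L$ and $R=\lceil\sqrt{2L}\rceil$. Then $2L\le R^2\le3L$ and $2R\le T$.

Consider the complete binary tree with leaves $1,\dots,T$ from left to right. Write $|v|$ for the number of leaves below a node $v$.

A **cascade** gives each non-root node $w$ an independent uniform sign $\xi_w$, and labels the nodes by
$$P_{\rm root}=R,\qquad P_w=P_v+\xi_w\mathbf 1[0<P_v<2R]\quad\text{for each child $w$ of $v$}.$$
All labels lie in $\{0,\dots,2R\}$. Let $S_v$ be the sum of the leaf labels below $v$, and put $S=S_{\rm root}$.

We have
$$\frac{S_v}{|v|}-P_v=\sum_{w\text{ strictly below }v}\frac{|w|}{|v|}\,(P_w-P_{{\rm parent}(w)}),$$
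and the summands are orthogonal. Chebyshev's inequality gives $\Pr[P_v\in\{0,2R\}]\le L/R^2\le1/2$. Hence, for a child $c$ of $v$,
$$\mathbb E\Big(\frac{S_v}{|v|}-P_v\Big)^2\le\sum_{j\ge1}2^j4^{-j}=1,\qquad \mathbb E\Big[\xi_c\Big(\frac{S_v}{|v|}-P_v\Big)\Big]\ge\frac14.\tag{5}$$

Now take $K$ independent cascades, distinguished by superscripts. Write $\mathbf P_v$ and $\boldsymbol\xi_v$ for the vectors of labels and signs at $v$.

A *program* has randomness $\omega$, independent of the cascades, and states $Z_0,\dots,Z_T$. The state $Z_0$ is a function of $\omega$, and $Z_t$ is a function of $(\omega,t,Z_{t-1},\mathbf P_t)$. So the program reads only the leaves.

**Theorem 4.** Suppose $H(Z_t\mid\omega)\le s$ for all $t$. Suppose also that for every $i$ there is a function $B^i$ of $(\omega,Z_T)$ with
$$\Pr[S^i<B^i]\le T^{-5T}\qquad\text{and}\qquad\mathbb E(S^i-B^i)_+\le\gamma RT.\tag{6}$$
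Then $s\ge KL/1300$.

The proof assigns to each subtree a lower bound on its sum, determined by its root labels and the program's states at its two ends. The slack in these bounds is superadditive, and is small at the root. This forces siblings to have nearly equal slack at most scales. The program can then estimate subtree sums very accurately, which costs $\Omega(K)$ bits per scale.

### Step 1: Siblings have nearly equal slack

Fix $i$. Let $Z_v^-$ and $Z_v^+$ be the states just before and just after the leaves of $v$ are read. Put
$$G_v=(\omega,\mathbf P_v,Z_v^-,Z_v^+),\qquad\eta=T^{-5},\qquad\tau_v=\eta^{|v|-1}.$$
Define
$$\ell_v=\min\{x:\Pr[S_v^i=x\mid G_v]\ge\tau_v\},\qquad d_v=\frac{S_v^i-\ell_v}{|v|}.$$
At a leaf, $\ell_v=S_v^i$ and $d_v=0$. At other nodes the minimum exists because $\tau_v\le\eta\le1/(2RT+1)$. Always $|d_v|\le2R$.

Let $v$ have left child $a$ and right child $b$, and put $G'_v=(G_v,G_a,G_b)$.

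*Claim.* Given $G'_v$, the sums $S_a^i$ and $S_b^i$ are independent, with their conditional laws given $G_a$ and $G_b$ respectively.

To see this, fix $\omega$ and consider all $K$ cascades. The signs strictly below $a$, the signs strictly below $b$, and the tuple $(\mathbf P_v,\mathbf P_a,\mathbf P_b,Z_a^-)$ are mutually independent. Given the tuple, fixing $Z_a^+=Z_b^-$ and $Z_b^+$ imposes one constraint on the signs below $a$ and a separate constraint on those below $b$. These are exactly the constraints imposed by $G_a$ and by $G_b$. This proves the claim.

It follows that
$$\Pr[S_v^i=\ell_a+\ell_b\mid G'_v]\ge\tau_a\tau_b.\tag{7}$$

For fixed $v$ and $x$, Markov's inequality conditional on $G_v$ shows that
$$\Pr[S_v^i=x\mid G_v]\ge\eta\Pr[S_v^i=x\mid G'_v]\tag{8}$$
fails with probability at most $\eta$. Let $\mathcal E$ be the event that (8) holds for all internal $v$ and all $x$. Then $\Pr[\neg\mathcal E]\le T(2RT+1)\eta\le3T^{-2}$.

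Since $\tau_v=\eta\tau_a\tau_b$, inequalities (7) and (8) give $\ell_v\le\ell_a+\ell_b$ on $\mathcal E$. So on $\mathcal E$ we have $d_v\ge(d_a+d_b)/2$, and by induction $0\le d_v\le2R$.

The function $g(x)=x(4R-x)$ increases on $[0,2R]$. Therefore, on $\mathcal E$,
$$g(d_v)\ge g\Big(\frac{d_a+d_b}2\Big)=\frac{g(d_a)+g(d_b)}2+\frac{(d_a-d_b)^2}4.$$
Multiply by $|v|/T$ and sum over internal nodes. The $g$ terms telescope, giving
$$\sum_v\frac{|v|}T(d_a-d_b)^2\le4g(d_{\rm root})\le16R\,d_{\rm root}.$$
Outside $\mathcal E$, the left side is at most $16R^2L$.

The variable $G_{\rm root}$ determines $B^i$. Whenever $\ell_{\rm root}<B^i$, we have $\Pr[S^i<B^i\mid G_{\rm root}]\ge\tau_{\rm root}$. Thus (6) gives
$$\Pr[\ell_{\rm root}<B^i]\le T^{-5T}/\tau_{\rm root}=T^{-5},\qquad \mathbb E(d_{\rm root})_+\le\gamma R+2RT^{-5}\le2\gamma R.$$
Write $\sigma_{v,i}^2=\mathbb E(d_a-d_b)^2$. For large $L$ we obtain
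$$\sum_v\frac{|v|}T\sigma_{v,i}^2\le32\gamma R^2+\frac{48R^2L}{T^2}\le100\gamma L=\frac L{200}.\tag{9}$$

### Step 2: Nearly equal slack reveals a sign

Let $v$ have height at least 2, with children $a,b$ as before. Let $c$ and $c'$ be the left and right children of $b$. Write $\boldsymbol\xi_{<c}$ for all signs at nodes preceding $c$ in preorder, and put
$$\mathcal F_v=(\omega,\boldsymbol\xi_{<c},Z_b^+).$$
Consider
$$X=\frac{S_b^i}{|b|}-P_b^i,\qquad Y=\frac{\ell_b}{|b|}+d_a-P_b^i.$$
The variable $\mathcal F_v$ determines $G_a$, $S_a^i$ and $G_b$, so it determines $Y$. Also $X-Y=d_b-d_a$.

Suppose $\sigma_{v,i}\le1/8$. By (5), $\mathbb E[\xi_c^iY]\ge1/8$ and $\|Y\|_2\le9/8$. By Cauchy–Schwarz, $\zeta=\mathbb E[\xi_c^i\mid\mathcal F_v]$ satisfies $\|\zeta\|_2\ge1/9$. A sign of mean $z$ has entropy at most $1-z^2/2$, so
$$1-H(\xi_c^i\mid\mathcal F_v)\ge1/162.$$

For every value of $\sigma_{v,i}$, the left side is therefore at least $(1-64\sigma_{v,i}^2)/162$. Subadditivity of entropy gives
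$$I_v:=K-H(\boldsymbol\xi_c\mid\mathcal F_v)\ge\frac1{162}\sum_i(1-64\sigma_{v,i}^2).\tag{10}$$

### Step 3: The scales add

Fix a leaf $t$. Call a node *finished* if all its leaves precede $t$, and let $C$ consist of the signs at all unfinished nodes. Applying the chain rule to the finished nodes in preorder gives
$$s\ge H(Z_t\mid\omega,C)\ge\sum_{w\text{ finished}}\big(K-H(\boldsymbol\xi_w\mid\omega,C,\boldsymbol\xi_{<w},Z_t)\big).$$
Every summand is nonnegative.

Suppose $t$ is a leaf of the subtree $c'$ associated with $v$. Then $c$ is finished. Moreover, $C$ determines the labels of all leaves after $t$, so $(\omega,C,Z_t)$ determines $Z_b^+$. The summand for $c$ is thus at least $I_v$. Distinct nodes $v$ give distinct nodes $c$.

A fraction $|v|/(4T)$ of all leaves lie in $c'$. Averaging over $t$ and using (9) and (10),
$$4s\ge\sum_{{\rm height}(v)\ge2}\frac{|v|}TI_v\ge\frac K{162}\Big(L-1-\frac{64L}{200}\Big)\ge\frac{KL}{324}.$$
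This proves Theorem 4. ∎

**Corollary 5.** Suppose $K$ counters receive at most $M$ increments in total, and each query has relative error at most $\gamma/8$ with probability $1-\delta$. If $D'=\min\{M/K,\log\delta^{-1}\}$ exceeds an absolute constant, then $\Omega(K\log D')$ bits are needed, even in expectation.

*Proof.* Take $L=\lfloor\frac12\log D'\rfloor$. In round $t$, increment counter $i$ exactly $P_t^i$ times. The total is at most $2RTK\le M$.

Let $B^i$ be the nonnegative part of the estimate for counter $i$, divided by $1+\gamma/8$. Except with probability $\delta\le2^{-D'}\le T^{-5T}$, we have $0\le S^i-B^i\le\gamma RT/2$. This gives (6). Finally, a bit string of expected length $s$ has entropy $O(s+1)$. ∎

## 4. Proof of Theorem 1(b)

Let the algorithm use $s$ bits. It suffices to bound $s$ below by each term separately. Except for term V, all streams have length $m=M$. Item $n$ is used as padding, so that each part of a stream has a fixed length.

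**Group queries.** Put $\rho=\lfloor1/(2\varphi)\rfloor\ge r/4$. Suppose the algorithm has read a prefix of length at most $m/4$, and let $Q\subseteq[n-1]$ have at most $\rho$ items. Append $\lceil\varphi m\rceil\le\frac32\varphi m$ copies of each item of $Q$, and pad to length $m$.

All items of $Q$ are now heavy. So from the state after the prefix we can estimate all their prefix frequencies within $\pm\varepsilon m$, with joint failure probability at most $\delta$.

### 4.1 Terms I, II, III and V

These follow from indexing arguments like those in [BDW]. Term II also uses the low-error indexing idea of [JW].

Let $x$ be uniform in $[q]^K$ with $q\ge2$. Suppose each $x_i$ can be recovered with probability $2/3$ from the state and the coins. Then Fano's inequality gives
$$s\ge K\big(\log q-H(1/3)-\tfrac13\log(q-1)\big)=\Omega(K\log q).$$

*Term III.* Take $K=\min\{n-1,\lfloor1/(24\varepsilon)\rfloor\}=\Theta(k)$, $q=\lfloor1/(12\varepsilon K)\rfloor\ge2$ and $w=\lfloor3\varepsilon m\rfloor>2\varepsilon m$. Insert $wx_i$ copies of each item $i\le K$. This prefix has length at most $m/4$, and a query for $i$ recovers $x_i$.

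In particular, $s=\Omega(k)$. So in the next two arguments we may ignore the case $q=1$, where the term in question is $O(k)$.

*Term II.* Keep $K$ and $w$, and take
$$q=\min\{\lfloor(n-1)/K\rfloor,\ \rho\lfloor1/(3\delta)\rfloor\}=\Omega(\min\{n/k,r/\delta\}).$$
Identify $[K]\times[q]$ with a subset of $[n-1]$, and insert $w$ copies of each $(i,x_i)$. To recover $x_i$, cover $\{i\}\times[q]$ by $\lceil q/\rho\rceil$ group queries, each run from the same state. Their total failure probability is at most $1/3$.

*Term I.* Take $K=\min\{\rho,n-1\}=\Theta(r)$ and $q=\lfloor(n-1)/K\rfloor$. Insert $\lceil\varphi m\rceil$ copies of each $(i,x_i)$, and pad. The output list reveals $x$.

*Term V.* On a stream of $4^j\le M$ copies of one item, the reported frequency determines $j$. Apply the inequality with $K=1$.

### 4.2 Term IV

Since $s=\Omega(k)$, we may assume $D$ is large. Take $L=\lfloor\frac12\log D\rfloor$. By taking medians over a constant number of copies of the algorithm, assume that group queries fail with probability at most $\delta'=\min\{\delta,\gamma/4\}$.

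Put
$$p=\min\Big\{n-1,\Big\lfloor\frac\gamma{64\varepsilon}\Big\rfloor\Big\},\qquad b=\min\{\rho,\lceil p/2\rceil\},\qquad w=\Big\lfloor\frac m{8RTp}\Big\rfloor.$$
Then $p=\Theta(k)$ and $b=\Omega(r)$. Since $RT\le D\le\varepsilon m$, we have $w\ge1$, and therefore
$$\varepsilon m/w\le16\varepsilon pRT\le\gamma RT/4.$$

Take $K=p-b+1\ge p/2$ input cascades. The randomness $\omega$ consists of

- the algorithm's coins,
- $b-1$ further independent cascades, called *helpers*,
- a uniformly random assignment of all $p$ cascades to the items in $[p]$, and
- a uniform index $z\in[b]$.

In round $t$, insert each item, in increasing order, $wP_t$ times, where $P$ is its cascade. Pad the round to length $2Rwp$. The whole prefix has length at most $m/4$. Let $Z_t$ be the state after round $t$.

To define $B^i$, query the $b$ items carrying cascade $i$ and the helpers, and divide the answers by $w$. Call an estimate *good* if it is within $\gamma RT/4$ of the corresponding sum. If the estimates for the first $z-1$ helpers are good, set $B^i=(\hat S^i-\gamma RT/4)_+$, where $\hat S^i$ is the estimate for cascade $i$. Otherwise set $B^i=0$. The helpers belong to $\omega$, so $B^i$ is a function of $(\omega,Z_T)$.

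When the query succeeds, $S^i-B^i\le\gamma RT/2$. Hence
$$\mathbb E(S^i-B^i)_+\le\gamma RT/2+2RT\delta'\le\gamma RT.$$

For the other condition in (6), list the helpers' items in order, inserting the item of cascade $i$ at position $z$. If $S^i<B^i$, then the first bad estimate in this list is at position $z$.

The cascades are i.i.d. and randomly assigned. So the list is a uniformly random ordered $b$-tuple of distinct items, and the list, the stream, the coins and $z$ are mutually independent. The position of the first bad estimate depends only on the first three. Consequently
$$\Pr[S^i<B^i]\le\delta'/b=O(2^{-D})\le T^{-5T},$$
where the last step uses $T\le\sqrt D$ and that $D$ is large.

Theorem 4 gives $s=\Omega(KL)=\Omega(k\log D)$. ∎

## 5. Proof of Theorem 2

Take $c=\gamma/1000$, $L=\lfloor\frac12\log\log n\rfloor$ and $w=\lfloor m/(8RTn)\rfloor\ge1$. Write $V=RTw$. Then
$$1\le\varepsilon m\le16\varepsilon nV\le0.016\gamma V.$$

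Assign $p=n-2$ independent cascades to the items of $[p]$ uniformly at random. Of these, $h=\lfloor p/2\rfloor$ are helpers and $K=p-h$ are inputs. The helpers, the assignment and the coins form $\omega$.

In round $t$, insert each item, in increasing order, $w(2R-P_t)$ times. Pad the round to length $2Rwp$ with item $n$.

Call a cascade, and its item, *typical* if $S\ge(1-\gamma/4)RT$, and *low* if $S<(1-\gamma/2)RT$. By (5), a cascade is typical except with probability $16/(\gamma R)^2$.

**A test.** Given $Q\subseteq[p]$, continue the stream with $2V$ copies of each item of $[p]\setminus Q$, and $\theta=\lfloor(1+3\gamma/8)V\rfloor$ copies of item $n-1$. The length so far is at most $m/2$. Pad to length $m$ with item $n$.

- If $Q$ contains a typical item, the minimum frequency is at most $(1+\gamma/4)V<\theta-2\varepsilon m$.
- If all items of $Q$ are low, every item other than $n-1$ has frequency at least $(1+\gamma/2)V>\theta+\varepsilon m$.

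Either kind of output in Theorem 2 distinguishes these cases. Take a majority over a constant number of copies of the algorithm. This gives a bit $\psi(Q)$, determined by $(\omega,Z_T,Q)$, that equals $1$ in the first case and $0$ in the second, except with probability $\delta'=\gamma/100$.

**Certificates.** For $y\in U\subseteq[p]$, define
$$\Gamma(U,y)=\mathbb E_Q[\psi(Q\cup\{y\})-\psi(Q)],$$
where $Q$ is a uniform subset of $U\setminus\{y\}$. These numbers are twice the degree-one Fourier coefficients of a $\{0,1\}$-valued function on the subsets of $U$. That function has variance at most $1/4$, so Bessel's inequality gives $\sum_{y\in U}\Gamma(U,y)^2\le1$. Thus at most four $y\in U$ have $\Gamma(U,y)\ge1/2$.

Let $U_0$ be the set of low helper items, and let $y_i$ be the item carrying cascade $i$. Set $B^i=(1-\gamma/2)RT$ if $\Gamma(U_0\cup\{y_i\},y_i)\ge1/2$, and $B^i=0$ otherwise.

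If cascade $i$ is typical, the nonnegative variable $1-\Gamma(U_0\cup\{y_i\},y_i)$ has mean at most $2\delta'$ over the coins. So $B^i=0$ with probability at most $4\delta'$ in this case. By (5), $\mathbb E|S^i-RT|\le T$. Hence, for large $L$,
$$\mathbb E(S^i-B^i)_+\le T+\frac{\gamma RT}2+2RT\Big(4\delta'+\frac{16}{\gamma^2R^2}\Big)\le\gamma RT.$$

For the other condition in (6), condition on the coins, the cascade carried by each item, and the set of $h+1$ items carrying cascade $i$ or a helper. This fixes $\psi$ and the set $U$ of low items among those $h+1$. The item $y_i$ remains uniform among the $h+1$ items.

If $S^i<B^i$, then $y_i$ is low, so $U_0\cup\{y_i\}=U$ and $\Gamma(U,y_i)\ge1/2$. Therefore
$$\Pr[S^i<B^i]\le\frac4{h+1}\le T^{-5T},$$
because $T\le\sqrt{\log n}$ and $n$ is large.

Theorem 4 gives a lower bound of $\Omega(KL)=\Omega(\varepsilon^{-1}\log\log\varepsilon^{-1})$ bits. ∎
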